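\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=25mm, bottom=25mm, left=30mm, right=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}

\title[Coding Teichm\"uller flow: a short proof]{A short proof of the veering coding theorem for Teichm\"uller flow}
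\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer used veering triangulations to present the Teichm\"uller flow on a stratum component as a suspension over a countable shift, with an approximate product structure and a roof function with exponential tails.
We give a short proof of their theorem.
Flipping edges in order of height cuts the space of widths into convex cones.
One homothety in each cone, together with the formula for the area of a triangle, then replaces Kerckhoff's lemma and the inductive distortion estimates.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The diagonal subgroup of $\SL(2,\RR)$ acts on each stratum of quadratic differentials as the \emph{Teichm\"uller flow}.
Since strata are not compact, the statistics of this flow are often studied through a symbolic model that confines the lack of compactness to the roof function.
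Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer built such a model from veering triangulations.
We give a short proof of their main result \cite[Theorem~1.1]{BDGGS}.

\begin{theorem}
\label{t:main}
Let $\calC$ be a connected component of a stratum of quadratic differentials.
There is a countable set $\Pi$ of closed flip sequences of veering triangulations with the following property.
Recording the sequences that an orbit runs through identifies the Teichm\"uller flow on the unit-area locus $\calC^1$, with the Masur--Veech measure and up to null sets, with a suspension flow over the full shift $(\Pi^\ZZ,\mu)$.
The measure $\mu$ has an approximate product structure, and the roof function has exponential tails.
\end{theorem}

The last two properties are defined in Section~\ref{s:desires}.
As in \cite{BDGGS}, the coding is of the component itself, and no finite cover is taken.

The difficulty lies in the tails.
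Fix the heights of a triangulation, however uneven, and choose the widths at random.
One must show that, with definite probability, flipping makes the heights comparable to one another before the largest has grown by more than a bounded factor.
The corresponding step in \cite{BDGGS} takes a computation of Jacobians, a version of Kerckhoff's lemma for vertex cycles, and an induction over the edge labels.
We use three observations instead.
\begin{enumerate}
\item
The height of a new edge does not depend on the widths.
So making all flips of height at most $H$ cuts the cone of widths into pieces, each a linear copy of the \emph{whole} width cone of some triangulation.
\item
A homothety of such a cone shows that, with probability at least $3/4$, all widths exceed $\epsilon/H$ (Lemma~\ref{l:convex}).
\item
If this happens for two suitably spaced values of $H$, then the area formula for a triangle forces the heights to be comparable at a third (Lemma~\ref{l:three}).
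\end{enumerate}
Ordering by height also shortens the construction of the coding.
It gives each typical surface a canonical chain of triangulations, whose uniqueness is proved by following vertical leaves.
We need neither the lattice of all veering triangulations nor a flip sequence without self-overlaps.

Beyond period coordinates, we quote only the Masur--Veech theorem (Theorem~\ref{t:MV}), which \cite{BDGGS} also uses, and Birkhoff's contraction theorem (Theorem~\ref{t:Birkhoff}).
No result of \cite{BDGGS} is assumed.
We do not seek the best exponent, and we do not reprove that the Masur--Veech volume is finite.

\subsection{Notes and references}

Veering triangulations were introduced by Agol \cite{Ago}.
Their description by empty rectangles, which lies behind Proposition~\ref{p:unique}, is found in \cite{DU, Gue, MT}; Frankel \cite{Fra} applies related triangulations to the hyperbolicity of the flow.
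Balanced triangulations and the statement of their uniqueness come from \cite{BDGGS}, with widths in the place of our heights; see Remark~\ref{r:turn}.
The proof of Lemma~\ref{l:positive} adapts the argument with broad and narrow edges given there, which is a relative of the positivity lemma of Marmi, Moussa and Yoccoz \cite{MMY}.

For Rauzy induction, which codes a finite cover of the stratum, exponential tails were proved by Avila, Gou\"ezel and Yoccoz \cite{AGY} and by Avila and Resende \cite{AR}.
Their distortion estimates descend from those of Kerckhoff \cite{Ker}; Fougeron \cite{Fou} gives a general framework.
From this tradition, which begins with Veech \cite{Vee82}, we take the idea of inducing on a positive path, the measures $\PP_y$, and the identity~\eqref{e:conditional}.
Hamenst\"adt constructs a finite-to-one coding by train tracks \cite{Ham11}, localises it near a typical point, and controls the resulting roof function by an entropy argument \cite{Ham25}.
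Our operator $\Psi$ is the backward analogue of her full splits.
Finally, bounding the smallest width from below at a prescribed height is the idea behind Boshernitzan's Property~P for interval exchanges \cite{Bos}, and Lemma~\ref{l:convex} is an estimate of that kind.

\section{Veering triangulations}
\label{s:veering}

\subsection{Strata of quadratic differentials}

We regard a point $q$ of $\calC$ as a closed half-translation surface with a finite non-empty set of marked points, containing all the cone points.
Regular marked points and squares of Abelian differentials are allowed.
If the marked points are labelled, then all isomorphisms below must respect the labels.
The \emph{width} and \emph{height} of a saddle connection are the absolute values of the real and imaginary parts of its period.
The flow $\phi_t$ multiplies widths by $\ee^t$ and heights by $\ee^{-t}$.
A surface is \emph{Keane} if no saddle connection is horizontal or vertical.

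Period coordinates give $\calC$ a Lebesgue measure.
The Masur--Veech measure $\lambda(E)$ of a set $E\subset\calC^1$ is the Lebesgue measure of the set of surfaces of area at most one that rescale into $E$.

\begin{theorem}[\cite{Mas, Vee82, Vee86, Vee90}]
\label{t:MV}
The measure $\lambda$ is finite, and is invariant and ergodic for $\phi_t$.
\end{theorem}

Call $q\in\calC^1$ \emph{typical} if it is Keane and its orbit enters every non-empty open subset of $\calC^1$ at arbitrarily large positive and negative times.
Locally, the surfaces that are not Keane lie in countably many hyperplanes, and $\lambda$ has full support.
So the typical surfaces form an invariant set of full measure.

\subsection{Widths and heights}

Colour a segment \emph{red} if its slope is positive and \emph{blue} if it is negative.
A Euclidean triangle is \emph{veering} if it has no horizontal or vertical side and both colours occur.
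Its widest side cannot also be its tallest, for then the opposite vertex would lie in the rectangle spanned by that side, and only one colour would occur.
So it has a \emph{wide} side $w$, a \emph{tall} side $u$, and a third side $s$.
Write $x$ for widths and $y$ for heights.
Up to translation and reflections in the axes, the vertices are $(0,0)$, $(x_w,y_w)$ and $(x_u,y_u)$; see Figure~\ref{f:flip}.
Hence
\begin{gather}
x_w=x_u+x_s, \qquad y_u=y_w+y_s, \label{e:triangle}\\
2\Area = x_wy_s+x_sy_w = x_uy_s+x_sy_u. \label{e:area}
\end{gather}
The side $s$ has the minority colour, and that colour dictates the cyclic order of $w,u,s$.
So the roles of the sides can be read from the colouring and the orientation.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8, thick]
\draw[red] (0,0) -- node[below]{$w$} (3,1.2);
\draw[blue] (3,1.2) -- node[above right]{$s$} (1.2,3);
\draw[red] (1.2,3) -- node[left]{$u$} (0,0);
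\begin{scope}[xshift=5.5cm]
\draw[red] (0,1) -- node[above left]{$a$} (2.4,3);
\draw[blue] (2.4,3) -- node[above right]{$b$} (4,1.7);
\draw[red] (4,1.7) -- node[below right]{$c$} (1.3,0);
\draw[blue] (1.3,0) -- node[below left]{$d$} (0,1);
\draw[red] (0,1) -- node[above, pos=0.72]{$e$} (4,1.7);
\draw[red, dashed] (1.3,0) -- node[left, pos=0.65]{$f$} (2.4,3);
\end{scope}
\end{tikzpicture}
\caption{A veering triangle, and a flip replacing $e$ by $f$.}
\label{f:flip}
\end{figure}

A \emph{veering triangulation} of $q$ is a triangulation by saddle connections, with the marked points as vertices, in which every triangle is veering.
Its \emph{type} is the underlying coloured triangulation up to orientation-preserving isomorphism.
Only finitely many types occur in $\calC$, and we fix a representative of each.

For a type $\sigma$, let $X_\sigma$ and $Y_\sigma$ be the convex cones of positive edge weights that satisfy, in every triangle, the first and the second equation of~\eqref{e:triangle} respectively.
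Gluing Euclidean triangles turns $(x,y)\in X_\sigma\times Y_\sigma$ into a surface $q_\sigma(x,y)$, which lies in $\calC$ because the cones are connected.
A veering triangulation persists on nearby surfaces, and its widths and heights determine, and are determined by, the real and imaginary parts of the periods, linearly.
So $(x,y)$ are period coordinates.
In particular $q_\sigma$ is an open map, and both cones have dimension $D=\dim_{\mathbb{C}}\calC$.

Changing signs on the blue edges converts one equation of~\eqref{e:triangle} into the other.
So an automorphism of $\sigma$ that fixes $Y_\sigma$ pointwise also fixes $X_\sigma$ pointwise.
We call such automorphisms \emph{trivial}.

Let $|x|$ be the sum of the coordinates of $x$, and let $\Omega(x,y)$ be the area of $q_\sigma(x,y)$.
By~\eqref{e:area}, $\Omega$ is bilinear.
The widths of the wide sides, summed over all triangles, add up to $|x|$.
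Hence
\begin{equation}
\label{e:omega}
\tfrac12\,|x|\min y\leq\Omega(x,y)\leq|x|\max y.
\end{equation}

Given an open cone $W\subset Y_\sigma$, a \emph{visit to $W$} is a veering triangulation of $q$ with an isomorphism to $\sigma$ that takes its heights into $W$.
We count two visits as the same if they have the same triangulation.

\begin{lemma}
\label{l:visits}
At least one type occurs in $\calC$.
For every type $\sigma$ and non-empty open cone $W\subset Y_\sigma$, a typical surface has visits to $W$ with arbitrarily small widths, and visits with arbitrarily small heights.
\end{lemma}

\begin{proof}
A surface in $\calC$ with rational periods is a union of horizontal cylinders.
Triangulate each cylinder by saddle connections crossing it, and apply Dehn twists to these until they are all blue.
After a small anticlockwise rotation every triangle has two blue sides and one red side.

For the second claim, take a bounded open set $O\subset X_\sigma\times W$ that meets $\{\Omega=1\}$.
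If $\phi_t(q)=q_\sigma(x,y)$ with $(x,y)\in O$, then $q$ has a visit with parameters $(\ee^{-t}x,\ee^ty)$.
This happens for arbitrarily large $t$ of either sign.
\end{proof}

\subsection{Flips}

An edge $e$ is \emph{flippable} if it is the wide side of both adjacent triangles.
A widest edge of a triangulation is always flippable.
The two triangles are distinct, and they form a convex quadrilateral with one vertex on each side of its bounding rectangle.
Name its sides $a,b,c,d$ as in Figure~\ref{f:flip}.
The \emph{flip} replaces $e$ by the other diagonal $f$, and
\begin{equation}
\label{e:flip}
\begin{aligned}
x_e&=x_a+x_b=x_c+x_d, &\qquad x_f&=|x_a-x_d|,\\
y_f&=y_a+y_d=y_b+y_c, &\qquad y_e&=|y_a-y_b|.
\end{aligned}
\end{equation}
The edge $f$ is red if $x_a>x_d$ and blue if $x_a<x_d$.
In either case the new triangulation is veering, and $f$ is the tall side of both new triangles.
Conversely, an edge that is the tall side of both adjacent triangles is \emph{backward flippable}, and the colour of the edge replacing it is decided by the sign of $y_a-y_b$.
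On a Keane surface all these moves are possible.

We call $y_f$ the \emph{height of the flip}.
It does not depend on the widths.
It exceeds the heights of $a,b,c,d$, and
\begin{equation}
\label{e:growth}
y_e+2\min y\leq y_f\leq 2\max y.
\end{equation}
For triangulations of one surface, write $\tau\leq\tau'$ if a sequence of flips leads from $\tau$ to $\tau'$.
This is a partial order along which $|y|$ strictly increases.

A \emph{path} $\gamma$ from a type $\rho$ to a type $\rho'$ is a finite sequence of flips of coloured triangulations, through types occurring in $\calC$, that starts at $\rho$, together with an isomorphism from its last term to $\rho'$.
The formulas for $x_e$ and $y_f$ in~\eqref{e:flip} compose to give injective linear maps
\[
A_\gamma\colon X_{\rho'}\to X_\rho, \qquad B_\gamma\colon Y_\rho\to Y_{\rho'}.
\]
Let $X_\gamma$ and $Y_\gamma$ be their images, which are open cones.
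The following facts are used throughout.
\begin{itemize}
\item
The path $\gamma$ can be performed on $q_\rho(x,y)$ exactly when $x\in X_\gamma$, and the new parameters are then $(A_\gamma^{-1}x,B_\gamma y)$.
Likewise it can be undone on $q_{\rho'}(x',y')$ exactly when $y'\in Y_\gamma$.
It suffices to check this for one flip.
If $f$ is red, say, the new width equations are $x_a=x_d+x_f$ and $x_c=x_b+x_f$, and eliminating $x_f$ leaves exactly the old equation $x_a+x_b=x_c+x_d$ and the inequality $x_a>x_d$.
The other cases are symmetric.
\item
Flips preserve area, so $\Omega(A_\gamma x',y)=\Omega(x',B_\gamma y)$.
\item
Two paths that join the same two triangulations of a surface, with the same identifications at the ends, have the same maps $A_\gamma$ and $B_\gamma$.
Indeed, both describe the same change of coordinates on all nearby surfaces.
\end{itemize}

On a Keane surface, let $\Psi\tau$ be the result of flipping backward all the backward flippable edges of $\tau$.
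Their quadrilaterals share no triangle, so the order is immaterial.

\begin{lemma}
\label{l:monotone}
If $\tau\leq\tau'$ then $\Psi^k\tau\leq\Psi^k\tau'$ for all $k\geq0$.
If at most $k$ flips lead from $\tau$ to $\tau'$, then $\Psi^k\tau'\leq\tau$.
\end{lemma}

\begin{proof}
Suppose that one flip, creating $f$, leads from $\tau$ to $\tau'$.
Any backward flippable edge of $\tau'$ other than $f$ has both its triangles in $\tau$, so it is backward flippable there.
Hence $\Psi\tau\leq\Psi\tau'\leq\tau$.
Both claims follow by induction.
\end{proof}

\subsection{Balanced triangulations}

\begin{definition}
A veering triangulation is \emph{$H$-balanced} if all its edges have height at most $H$ and all its flips have height greater than $H$.
It is \emph{balanced} if this holds for some $H$, or equivalently for $H=\max y$.
\end{definition}

For a given type, being balanced is an open, scale-invariant condition on $y$ alone.

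\begin{lemma}
\label{l:balance}
Let $H>0$.
\begin{enumerate}
\item[(a)]
Starting from heights at most $H$, make flips of height at most $H$ for as long as there are any.
This stops at an $H$-balanced triangulation, after a number of flips bounded in terms of $H$ and the initial heights.
\item[(b)]
If $\tau$ is $H$-balanced and $\tau\leq\tau'$, then every edge of $\tau'$ of height at most $H$ is an edge of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{e:growth}, each flip adds at least $2\min y$ to $|y|$ and does not decrease $\min y$.
This gives (a).
For (b), suppose that all flips of some triangulation are higher than $H$, and make one, creating $f$.
A flip of the new triangulation either was available before, or has $f$ as a side of its quadrilateral and so is higher than $y_f$.
Thus all flips are still higher than $H$, and (b) follows by induction.
\end{proof}

\begin{proposition}
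\label{p:unique}
A Keane surface has at most one $H$-balanced triangulation.
\end{proposition}

\begin{proof}
Let $\tau$ be $H$-balanced.
The \emph{apex} of a triangle is the vertex opposite its wide side, and it is the only corner containing a vertical direction.
So the triangles correspond bijectively to the vertical separatrices.
Fix a separatrix $\beta$, and let $T$ be its triangle.
We show that $\beta$ and $H$ determine $T$.

Develop $T$ into the plane with its apex at the origin and $\beta$ pointing up.
Its other two vertices lie on either side of $\beta$, at levels in $(0,H]$.
Call a developed triangle a \emph{peak} if its apex is its highest vertex, and a \emph{valley} if it is its lowest.
Follow a vertical leaf upward from an interior point of $T$, and develop the triangles $T=T_0,T_1,\ldots$ that it crosses.
In a veering triangle, every side through which an upward leaf can enter contains the lowest vertex, and every side through which it can exit contains the highest.
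So the levels of the lowest and of the highest vertex of $T_i$ are both non-decreasing in $i$.

Suppose that the leaf ends at a marked point.
This point is the apex of a peak $T_n$.
As $T_0$ is a valley, there is an $i\leq n$ such that $T_{i-1}$ is a valley and $T_i$ is a peak.
The edge between them is the wide side of both, so it is flippable.
Hence the top of $T_i$ lies more than $H$ above the bottom of $T_{i-1}$, and the marked point lies above level $H$.
By the same monotonicity, a leaf followed downward from the interior of $T$ can only end at a level at most $0$.

Thus the vertical leaves through the interior of $T$ sweep out an immersed rectangle between the levels $0$ and $H$.
It contains no marked point above level $0$ except on its vertical sides, where the other two vertices of $T$ lie.
Each of these sides carries only one marked point, as the surface is Keane.
So the two vertices are the first marked points met when the initial segment of $\beta$ of length $H$, without its base point, is slid to the left and to the right.
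This determines $T$.
\end{proof}

Write $\tau_H$ for the $H$-balanced triangulation.
Lemmas~\ref{l:visits} and~\ref{l:balance}(a) now give the following.

\begin{corollary}
\label{c:chain}
On a Keane surface, every veering triangulation $\tau$ with heights at most $H$ satisfies $\tau\leq\tau_H$.
In particular, the balanced triangulations form a chain, along which $\max y$ strictly increases.
On a typical surface, $\tau_H$ exists for every $H>0$. \qed
\end{corollary}

\section{Teichm\"uller flow}
\label{s:model}

\subsection{Contraction}

A path $\theta$ is \emph{positive} if every non-zero vector in the closure of $X_\theta$ or of $Y_\theta$ has all its coordinates positive.

\begin{lemma}
\label{l:positive}
Some positive path joins two balanced triangulations of a typical surface.
\end{lemma}

\begin{proof}
Join $\tau_1\leq\tau_2\leq\tau_3\leq\cdots$ into one flip sequence, and let $\gamma_n$ be its first $n$ flips.
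By Lemma~\ref{l:visits} and Corollary~\ref{c:chain} the widths tend to zero, so every edge that appears is eventually flipped.

Suppose that each of the nested cones $\overline{X_{\gamma_n}}$ contains a non-zero vector with a zero coordinate.
By compactness, one such vector lies in all of them.
It assigns non-negative weights, satisfying the width equations and not all zero, to the edges of every triangulation in the sequence.
A flip cannot increase a weight, so the number of edges of weight zero is eventually constant.
Start from that moment.
As the surface is connected, some triangle has a side $a$ of weight zero and a side of positive weight.
Its wide side then has positive weight, so it is not $a$.
The triangle can only be destroyed by flipping its wide side.
The new edge again has positive weight, and it shares a triangle with $a$.
By induction $a$ is never flipped, a contradiction.

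So for large $n$ the non-zero vectors of $\overline{X_{\gamma_n}}$ are positive.
The same argument applies to heights along $\tau_1\geq\tau_{1/2}\geq\tau_{1/3}\geq\cdots$, with tall sides in place of wide ones.
Both properties survive when a path is extended at either end.
Hence the path from $\tau_{1/n}$ to $\tau_n$ is positive for large $n$.
\end{proof}

Fix such a path $\theta$, and from now on let $\sigma$ be the type at which it ends.
Let $W$ be the set of $y\in Y_\theta$ for which both ends of $\theta$ are balanced, when given the heights $B_\theta^{-1}y$ and $y$.
This is a non-empty open cone.
By positivity there is a $c_0>0$ with
\begin{equation}
\label{e:c0}
\min y\geq c_0|y| \qquad\text{for all } y\in W.
\end{equation}

Give each cone $X_\rho$ and $Y_\rho$ its Hilbert metric, $\log\max_{e,f}(x_ex'_f/x_fx'_e)$, which is a metric on rays inducing their usual topology.

\begin{theorem}[Birkhoff \cite{Bir}]
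\label{t:Birkhoff}
A linear map from one of these cones into another does not increase Hilbert distances.
If its image has finite diameter $\Lambda$, then it multiplies them by at most $\tanh(\Lambda/4)$.
\end{theorem}

\begin{lemma}
\label{l:contract}
There are constants $n_0$ and $C$ with the following property.
Let $\tau^0<\tau^1<\cdots<\tau^n$ be visits to $W$ on a Keane surface, where $n\geq n_0$, and let $\gamma$ be a path from $\tau^0$ to $\tau^n$.
Then $X_\gamma$ and $Y_\gamma$ have diameter at most $C\ee^{-n/C}$.
\end{lemma}

\begin{proof}
By~\eqref{e:growth} and~\eqref{e:c0}, $|y|$ grows by a factor of at least $1+2c_0$ from each visit to the next.
Undoing $\theta$ divides $|y|$ by a bounded factor.
So for a suitable $n_0$, undoing $\theta$ from $\tau^{i+n_0}$ gives a balanced triangulation with larger $|y|$ than $\tau^i$.
By Corollary~\ref{c:chain} it comes after $\tau^i$.
Hence we may choose $\gamma$ to contain $\lfloor n/n_0\rfloor$ disjoint copies of $\theta$.
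As $X_\theta$ and $Y_\theta$ have finite diameter, Theorem~\ref{t:Birkhoff} completes the proof.
\end{proof}

\subsection{The transversal}

A \emph{loop} is a path from $\sigma$ to $\sigma$.

\begin{proposition}
\label{p:V}
There is a non-empty open cone $V\subset W$ such that:
\begin{enumerate}
\item[(a)] any automorphism $g$ of $\sigma$ for which $gV$ meets $V$ is trivial;
\item[(b)] any loop $\gamma$ for which $B_\gamma V$ meets $V$ satisfies $B_\gamma V\subset V$;
\item[(c)] for every type $\rho$ there is a path $\delta_\rho$ from $\rho$ to $\sigma$ with $Y_{\delta_\rho}\subset V$.
\end{enumerate}
\end{proposition}

\begin{proof}
On a typical surface, use Lemma~\ref{l:visits} to find a visit $\tau$ to $W$ whose height vector $y_0$ is fixed by no non-trivial automorphism.
There are infinitely many earlier visits to $W$.
By Lemma~\ref{l:contract}, the cones $Y_\gamma$ of the paths from these visits to $\tau$ shrink to the ray of $y_0$.
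Let $\eta_k$ be a path from $\Psi^k\tau$ to $\tau$.
By Lemma~\ref{l:monotone}, $Y_{\eta_k}\subset Y_\gamma$ whenever $\gamma$ is a path of at most $k$ flips ending at $\tau$.
So the cones $Y_{\eta_k}$ also shrink to the ray of $y_0$.
Fix $k$ so large that $V=Y_{\eta_k}$ lies in $W$ and satisfies (a), and put $\eta=\eta_k$.

Backward flippability is read from the coloured triangulation.
So undoing $\eta$ from any visit $\tau'$ to $V$, on any Keane surface, leads to $\Psi^k\tau'$.
Now let $\gamma$ be as in (b).
The open set $X_\gamma\times(V\cap B_\gamma^{-1}V)$ contains a Keane surface, and on it $\gamma$ joins two visits $\tau'\leq\tau''$ to $V$.
By Lemma~\ref{l:monotone} there is a path $\zeta$ from $\Psi^k\tau'$ to $\Psi^k\tau''$.
The paths $\eta\gamma$ and $\zeta\eta$ have the same ends, so $B_\gamma B_\eta=B_\eta B_\zeta$.
Thus $B_\gamma V\subset Y_\eta=V$.

For (c), return to the first surface, and choose a visit $\tau'\leq\tau$ to $W$ so early that the path $\gamma$ from $\tau'$ to $\tau$ has $Y_\gamma\subset V$.
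By Lemma~\ref{l:visits} and Corollary~\ref{c:chain}, some triangulation of type $\rho$ precedes $\tau'$.
Let $\delta_\rho$ run from it to $\tau'$ and then follow $\gamma$.
\end{proof}

Our transversal is
\[
\calT=\{(x,y)\in X_\sigma\times V : \max y=1 \text{ and } q_\sigma(x,y) \text{ is typical}\}.
\]
Recall that typical surfaces have area one.
At each point of $\calT$ the triangulation $\sigma$ is $1$-balanced.
So by Propositions~\ref{p:unique} and~\ref{p:V}(a), the map $q_\sigma$ is injective on $\calT$, and we regard $\calT$ as a subset of $\calC^1$.

For typical $q$, the surface $\phi_t(q)$ lies in $\calT$ exactly when $q$ has a visit to $V$ with $\max y=\ee^t$.
These visits form a chain.
Along it $|y|$ grows by a factor of at least $1+2c_0$ at each step, and by Lemma~\ref{l:visits} and~\eqref{e:omega} it takes arbitrarily small and arbitrarily large values.
So every typical orbit meets $\calT$ in a discrete set of times, unbounded in both directions.
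Let $R\colon\calT\to\calT$ be the first return map, which is a bijection, and let $\xi>0$ be the return time.

\subsection{Countable shift}

Let $\Gamma$ be the set of loops $\gamma$ that contain at least one flip and satisfy $B_\gamma V\subset V$.
We identify two loops if they have the same pair $(A_\gamma,B_\gamma)$.
Then $\Gamma$ is a countable semigroup under concatenation.
Our alphabet $\Pi$ is the set of elements of $\Gamma$ that are not products of two elements of $\Gamma$.

\begin{proposition}
\label{p:shift}
For each $(x,y)\in\calT$ there is exactly one $\gamma\in\Pi$ with $x\in X_\gamma$, and
\[
\xi(x,y)=\log\max B_\gamma y, \qquad R(x,y)=(\ee^{\xi}A_\gamma^{-1}x,\ \ee^{-\xi}B_\gamma y).
\]
Let $\gamma_n$ be the letter attached in this way to $R^n(x,y)$.
The itinerary map $(x,y)\mapsto(\gamma_n)_{n\in\ZZ}$ is a Borel injection of $\calT$ into $\Pi^\ZZ$ that conjugates $R$ to the shift.
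\end{proposition}

\begin{proof}
Each $\gamma\in\Gamma$ with $x\in X_\gamma$ leads to a later visit to $V$.
Conversely, each later visit is reached by a loop, by Corollary~\ref{c:chain}.
That loop lies in $\Gamma$ by Proposition~\ref{p:V}(b), and it is unique as an element of $\Gamma$ by Proposition~\ref{p:V}(a).
The loop that leads to the next visit lies in $\Pi$, because a factorisation would produce a visit in between.
All the others factor through the next visit, so they do not lie in $\Pi$.
This proves the first claim and the formulas.

The itinerary map is Borel and conjugates $R$ to the shift by construction.
For every $n\geq1$ we have $x\in X_{\gamma_0\cdots\gamma_{n-1}}$ and $y\in Y_{\gamma_{-n}\cdots\gamma_{-1}}$.
By Lemma~\ref{l:contract}, the itinerary determines the rays of $x$ and $y$.
The conditions $\max y=1$ and $\Omega(x,y)=1$ then determine the point.
\end{proof}

\section{Desired dynamics of the coding}
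\label{s:desires}

We first identify the measure.
By~\eqref{e:omega} and~\eqref{e:c0}, the set
\[
N=\{(x,y)\in X_\sigma\times V : \Omega(x,y)\leq1,\ 1\leq\max y\leq\ee\}
\]
has finite volume.
Rescaling $x$ and $y$ separately maps almost all of $N$ onto $\calT$.
Let $\mu$ be the image of the normalised Lebesgue measure on $N$.
Each orbit $t\mapsto(\ee^tx,\ee^{-t}y)$ in $X_\sigma\times V$ of area at most one spends exactly one unit of time in $N$, and this flow preserves Lebesgue measure.
Since $(x,y)$ are period coordinates, the bijection
\[
\{(z,t): z\in\calT,\ 0\leq t<\xi(z)\}\longrightarrow\{\text{typical surfaces}\}, \qquad (z,t)\mapsto\phi_t(z),
\]
carries $\mu\times dt$ to a constant multiple of $\lambda$.
In particular $\mu$ is $R$-invariant.

Use Proposition~\ref{p:shift} to transfer $\mu$ and $\xi$ to $\Pi^\ZZ$.
We have then identified the Teichm\"uller flow with the suspension of the shift $(\Pi^\ZZ,\mu)$ under the roof $\xi$.
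It remains to verify two properties, which we define as in \cite[Section~4]{BDGGS}.
For a finite word $\gamma$ in $\Pi$, let $\Sigma(\gamma)$ be the set of sequences that read $\gamma$ starting at position zero.

\begin{definition}
\label{d:product}
The measure $\mu$ has an \emph{approximate product structure}, or \emph{bounded distortion}, if there is a $K>0$ such that all finite words $\gamma$ and $\delta$ satisfy
\[
K^{-1}\mu(\Sigma(\gamma))\,\mu(\Sigma(\delta))\leq\mu(\Sigma(\gamma\delta))\leq K\mu(\Sigma(\gamma))\,\mu(\Sigma(\delta)).
\]
\end{definition}

\begin{definition}
\label{d:tails}
The roof function has \emph{exponential tails} if $\int\ee^{h\xi}\,d\mu<\infty$ for some $h>0$.
\end{definition}

\begin{remark}
\label{r:turn}
In \cite{BDGGS}, triangulations are balanced by width.
The two conventions are exchanged by the quarter turn $q\mapsto-q$, which preserves $\calC$ and $\lambda$, swaps widths with heights, and reverses the flow.
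It carries $\calT$ into the transversal of \cite[Section~3]{BDGGS}, where the width-balanced triangulation has largest width one.
The first return to the image of $\calT$ is coded by our itineraries read backwards.
Its return time depends only on the widths, because the cones $B_\gamma V$ with $\gamma\in\Pi$ are disjoint by the injectivity of $R$.
Both definitions above are unaffected by reversing time, so Theorem~\ref{t:main} holds in that convention too.
\end{remark}

\section{Verifying the dynamics}
\label{s:estimates}

\subsection{Random widths}

For a type $\rho$, heights $y\in Y_\rho$, and a measurable cone $E\subset X_\rho$, put
\[
\PP_y(E)=\frac{\vol\{x\in E:\Omega(x,y)\leq1\}}{\vol\{x\in X_\rho:\Omega(x,y)\leq1\}},
\qquad
m(E)=\frac{\vol\{x\in E:|x|\leq1\}}{\vol\{x\in X_\rho:|x|\leq1\}}.
\]
These are probability measures on the rays of $X_\rho$.
By~\eqref{e:omega},
\begin{equation}
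\label{e:compare}
(2L)^{-D}m(E)\leq\PP_y(E)\leq(2L)^Dm(E) \qquad\text{whenever } \max y\leq L\min y.
\end{equation}
For a path $\gamma$, the map $A_\gamma$ scales all volumes by one factor and satisfies $\Omega(A_\gamma x,y)=\Omega(x,B_\gamma y)$.
So for every cone $E$ of widths at the end of $\gamma$,
\begin{equation}
\label{e:conditional}
\PP_y(A_\gamma E)=\PP_y(X_\gamma)\,\PP_{B_\gamma y}(E).
\end{equation}
Finally, apply Fubini's theorem to $N$.
It shows that under $\mu$, conditionally on $y$, the ray of $x$ has law $\PP_y$.

\subsection{Bounded distortion}

\begin{proposition}
\label{p:distortion}
The measure $\mu$ has an approximate product structure.
\end{proposition}

\begin{proof}
Write $\asymp$ for equality up to a factor that is bounded independently of the words.
By Proposition~\ref{p:shift}, the cylinder $\Sigma(\gamma)$ corresponds to the event $x\in X_\gamma$.
So by~\eqref{e:c0} and~\eqref{e:compare}, we have $\mu(\Sigma(\gamma))\asymp m(X_\gamma)\asymp\PP_y(X_\gamma)$ uniformly in $y\in V$.
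Since $B_\gamma y\in V$ as well,~\eqref{e:conditional} gives
\[
\mu(\Sigma(\gamma\delta))\asymp\PP_y(A_\gamma X_\delta)=\PP_y(X_\gamma)\,\PP_{B_\gamma y}(X_\delta)\asymp\mu(\Sigma(\gamma))\,\mu(\Sigma(\delta)). \qedhere
\]
\end{proof}

\subsection{Comparable heights}

The next two lemmas are the heart of the proof.

\begin{lemma}
\label{l:convex}
There is an $\epsilon\in(0,1)$ such that, for every type $\rho$, every $y\in Y_\rho$ and every $H\geq\max y$,
\[
\PP_y\{x:\min x>\epsilon\,\Omega(x,y)/H\}\geq3/4.
\]
\end{lemma}

\begin{proof}
For each type fix a vector $v\in X_\rho$ with $|v|=1$, and let $\alpha>0$ be the least coordinate of any of these finitely many vectors.
By~\eqref{e:omega}, the convex set $\Delta=\{x\in X_\rho:\Omega(x,y)\leq1\}$ contains $v/H$.
Choose $r\in(0,1)$ with $(1-r)^D=3/4$.
Then $(1-r)\Delta+rv/H$ lies in $\Delta$ and has three quarters of its volume.
Each of its points satisfies $\min x>r\alpha/H\geq r\alpha\,\Omega(x,y)/H$.
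Take $\epsilon=r\alpha$.
\end{proof}

\begin{lemma}
\label{l:three}
Put $H_1=H$, $H_2=2H/\epsilon$ and $H_3=8H/\epsilon^2$.
Let $\tau^1\leq\tau^2\leq\tau^3$ be triangulations of a surface of area one, where $\tau^i$ is $H_i$-balanced.
Suppose that, for $i=1$ and $i=2$, all widths of $\tau^i$ exceed $\epsilon/H_i$.
Then all heights of $\tau^3$ exceed $H$.
\end{lemma}

\begin{proof}
Suppose that some edge of $\tau^3$ has height at most $H_1$.
By Lemma~\ref{l:balance}(b) it is an edge of $\tau^1$, so a widest edge $w$ of $\tau^3$ has $x_w>\epsilon/H_1$.
The edge $w$ is flippable, and its flip is higher than $H_3$.
By~\eqref{e:flip}, one of the two triangles next to $w$ therefore has a tall side $u$ with $y_u>H_3/2$.
Let $s$ be the third side of this triangle.
The triangle has area at most one, so~\eqref{e:area} gives
\[
y_s\leq\frac{2}{x_w}<\frac{2H_1}{\epsilon}=H_2
\qquad\text{and}\qquad
x_s\leq\frac{2}{y_u}<\frac{4}{H_3}=\frac{\epsilon}{H_2}.
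\]
By Lemma~\ref{l:balance}(b) and the first inequality, $s$ is an edge of $\tau^2$.
The second inequality then contradicts the hypothesis.
\end{proof}

\subsection{Return times}

Fix a type $\rho$ and heights $y$, and let the widths be random with law $\PP_y$.
A \emph{rule} chooses the next edge to flip, or stops, using only $y$ and the coloured triangulations seen so far.
We require it to stop within a bounded number of flips.
At a flippable edge, the equation $x_a=x_d$ cuts out a proper subspace, since Keane surfaces are dense.
So the cones $X_\gamma$ of the possible outcomes $\gamma$ of a rule partition $X_\rho$ up to a null set.
By~\eqref{e:conditional}, given the outcome $\gamma$, the new widths have law $\PP_{B_\gamma y}$.

The height of a flip does not depend on the widths.
Hence the procedure of Lemma~\ref{l:balance}(a), with the edges taken in any fixed manner, is a rule.

\begin{proposition}
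\label{p:round}
There are $p\in(0,1)$ and $M>1$ with the following property.
For every type $\rho$, every $y\in Y_\rho$ and every $H\geq\max y$, there is a rule that always stops with all heights at most $MH$ and that, with probability at least $p$, makes at least one flip and stops at a visit to $V$.
\end{proposition}

\begin{proof}
Rescale the widths so that the area is one, and put $L=8/\epsilon^2$.
Apply the procedure of Lemma~\ref{l:balance}(a) with the thresholds $H_1$, $H_2$ and $H_3=LH$ in turn, obtaining $\tau^1\leq\tau^2\leq\tau^3$.
Apply Lemma~\ref{l:convex} to each outcome of the first stage, and to each outcome of the second.
It shows that each of the two hypotheses on widths in Lemma~\ref{l:three} holds with probability at least $3/4$.
So with probability at least $1/2$, all heights of $\tau^3$ lie in $(H,LH]$.
This last event depends only on the path to $\tau^3$, and it implies that a flip has been made.

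If it fails, stop.
Otherwise let $\rho'$ be the type of $\tau^3$, and follow the path $\delta_{\rho'}$ of Proposition~\ref{p:V}(c), stopping early if a flip produces the wrong colour.
By~\eqref{e:compare}, the conditional probability of completing this path is at least $(2L)^{-D}m(X_{\delta_{\rho'}})$.
If we complete it, we are at a visit to $V$.
So we may take
\[
p=\tfrac12(2L)^{-D}\min_{\rho'}m(X_{\delta_{\rho'}})
\qquad\text{and}\qquad
M=2^\ell L,
\]
where $\ell$ is the greatest length of the finitely many paths $\delta_{\rho'}$.
The bound on the heights follows from~\eqref{e:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Section~\ref{s:desires} and Proposition~\ref{p:distortion}, only the tails remain.
Fix $y\in V$ with $\max y=1$.
Run the rule of Proposition~\ref{p:round} repeatedly, with $H=1,M,M^2,\ldots$, starting each round where the last one stopped.
Whatever happened before, each round ends at a later visit to $V$ with conditional probability at least $p$.
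If one of the first $n$ rounds does so, then that visit has heights at most $M^n$, and so $\xi\leq n\log M$.
Integrating over $y$ gives
\[
\mu\{\xi>n\log M\}\leq(1-p)^n \qquad\text{for all } n\geq0.
\]
Therefore
\[
\int\ee^{h\xi}\,d\mu\leq\sum_{n\geq0}M^{h(n+1)}(1-p)^n,
\]
which is finite whenever $h>0$ is so small that $M^h(1-p)<1$.
\end{proof}

\end{document}
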